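\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorA}{Corollary A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rmk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ev}{\mathrm{ev}}
\numberwithin{equation}{section}

\begin{document}
\title[Leafwise intersections in the stable case]{Leafwise intersections on stable coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

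\begin{abstract}
We prove cup-length and Betti number bounds for the leafwise intersection points of Hofer-small Hamiltonian diffeomorphisms in arbitrary codimension. On a restricted contact coisotropic submanifold the cup-length bound holds for every such diffeomorphism, and on a stable one it holds generically. Genericity cannot be dropped: a symplectic torus contains a stable hypersurface for which there are Hamiltonian diffeomorphisms of arbitrarily small norm without leafwise intersections. This disproves, for general ambient manifolds, a conjecture of Ginzburg and G\"urel.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A Hamiltonian diffeomorphism of small Hofer norm sends some point of a restricted contact coisotropic submanifold into its own leaf. This is the main theorem of Kang \cite[Theorem A]{Ka}, and it was also proved by G\"urel \cite{Gu}. One would like to have the same statement for all stable coisotropic submanifolds, with a count of Arnold type. We isolate a condition on the diffeomorphism under which this is true. We then show that the conclusion holds generically without the condition, and that it is false in general. Earlier work is discussed in subsection \ref{history}.

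\begin{Def}[Bolle \cite{Bo}]
A coisotropic submanifold $\Sigma\subset(M^{2n},\om)$ of codimension $k$ is \emph{stable} if it carries 1-forms $\alpha_1,\dots,\alpha_k$ which restrict to a coframe of $\ker\om|_\Sigma$ and satisfy $\ker\om|_\Sigma\subset\ker d\alpha_i$. It has \emph{contact type} if one can take $d\alpha_i=\om|_\Sigma$, and \emph{restricted contact type} if moreover each $\alpha_i$ extends to a primitive of $\om$ on $M$.
\end{Def}

\noindent\textbf{Assumptions on manifolds.}
\begin{itemize}
\item $(M,\om)$ is closed or convex at infinity, and $\om|_{\pi_2(M)}=0$.
\item $\Sigma$ is closed, connected and stable, with fixed $\alpha=(\alpha_1,\dots,\alpha_k)$.
\end{itemize}

\noindent\textbf{Convention and notations.}
\begin{itemize}
\item Hamiltonians $F:[0,1]\times M\to\R$ have compact support, $i_{X_F}\om=dF$, and $\phi_F=\phi_F^1$. The space of Hamiltonians carries the Whitney $C^\infty$-topology.
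\item $\|F\|=\int_0^1(\max F_t-\min F_t)\,dt$ and $\|\phi\|=\inf\{\|F\|:\phi_F=\phi\}$.
\item $\Omega(v)$ is the symplectic area of a disk bounded by a contractible loop $v$.
\item $\cl(\Sigma)$ is the largest number of classes of positive degree in $H^*(\Sigma;\Z/2)$ with nonzero product, and $b(\Sigma)=\dim H_*(\Sigma;\Z/2)$.
\end{itemize}

The vector fields $R_1,\dots,R_k$ in $\ker\om|_\Sigma$ dual to $\alpha$ commute. They generate a locally free action $\psi^\eta$, $\eta\in\R^k$, which preserves $\alpha$ and $\om|_\Sigma$ and whose orbits are the characteristic leaves. The role of closed Reeb orbits is played by the loops
\begin{equation}\tag{Bo}\label{Bo}
v(t)=\psi^{t\tau}(x),\qquad t\in[0,1],\quad \psi^\tau(x)=x.
\end{equation}

\subsection{Leafwise intersections}
A point $x\in\Sigma$ is a \emph{leafwise intersection point} of $\phi$ if $\phi(x)=\psi^\eta(x)$ for some $\eta$. Equivalently, $(x,\phi(x))$ lies in the image $\G$ of the Lagrangian immersion
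\[
\iota:\Sigma\times\R^k\to(M\times M,\om\oplus-\om),\qquad\iota(x,\eta)=(x,\psi^\eta(x)).
\]
The solution $(x,\eta)$ is \emph{nondegenerate} if $\iota$ is transverse there to the graph of $\phi$. We call $\phi$ nondegenerate if all solutions are.

As in \cite{Ka}, let $\wp(\Sigma)\in[0,\infty]$ be the infimum of the nonzero values $|\Omega(v)|$ over the loops \eqref{Bo} which are contractible in $M$. For Betti number bounds we use the condition
\begin{equation}\tag{N}\label{N}
\text{no nonconstant loop \eqref{Bo} is contractible in $M$ with }\Omega(v)=0.
\end{equation}

\begin{Def}\label{wind}
Let $Y(F)$ be the compact set of those $x\in\Sigma$ for which $(x,\phi_F(x))$ lies in the closure $\overline\G$ and the path $\phi^t_F(x)$ is homotopic, with fixed endpoints, to a path in $\Sigma$. We say that $F$ \emph{does not wind} if there is an $\R^k$-valued 1-form $\mu$ on $M\times M$ such that $\iota^*\mu=d\eta$ and $(\id,\phi_F)^*\mu$ is exact near $Y(F)$.
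\end{Def}

For example, $F$ does not wind if $\phi_F^*\lambda-\lambda$ is exact near $\Sigma\cap\phi_F^{-1}(\Sigma)$ for some extension $\lambda$ of $\alpha$.

\begin{ThmA}
If $\|F\|<\wp(\Sigma)$ and $F$ does not wind, then $\phi_F$ has at least $\cl(\Sigma)+1$ leafwise intersection points. If in addition $\phi_F$ is nondegenerate and \eqref{N} holds, it has at least $b(\Sigma)$.
\end{ThmA}

\begin{CorA}
Let $\Sigma$ have contact type and let $\|F\|<\wp(\Sigma)$. The conclusions of Theorem A hold in each of the following cases, and \eqref{N} is automatic in the first two.
\begin{enumerate}
\item[(i)] $\Sigma$ has restricted contact type.
\item[(ii)] $\int_D\om=\int_{\p D}\alpha_i$ for all $i$ and all disks $D$ with boundary on $\Sigma$. This holds, for instance, if $\pi_1(\Sigma)\to\pi_1(M)$ is injective.
\item[(iii)] The $\alpha_i$ extend to primitives of $\om$ on an open set containing $\phi_F^t(\Sigma)$ for all $t$.
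\end{enumerate}
\end{CorA}

\begin{Rmk}
Cases (i) and (iii) replace the single point of \cite[Theorems A and B]{Ka} by $\cl(\Sigma)+1$ points. Case (i) also removes the hypothesis of global coordinates from the Betti number bound \cite[Theorem C]{Ka}. The constant $\wp(\Sigma)$ is optimal, as the round sphere in $\R^{2n}$ shows.
\end{Rmk}

\subsection{Generic perturbations}
The next result requires nothing of $\Sigma$ beyond stability.

\begin{ThmB}
There is a constant $\hbar\in(0,\infty]$ with $\hbar\geq\wp(\Sigma)$ such that the following hold.
\begin{enumerate}
\item[(i)] If $\|F\|<\hbar$ then $Y(F)\neq\emptyset$. For $F$ in an open dense subset of $\{\|F\|<\hbar\}$, the map $\phi_F$ has a leafwise intersection point.
\item[(ii)] For $F$ in an open dense subset of $\{\|F\|<\wp(\Sigma)\}$, the map $\phi_F$ has at least $\cl(\Sigma)+1$ leafwise intersection points, and at least $b(\Sigma)$ if \eqref{N} holds.
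\end{enumerate}
\end{ThmB}

\subsection{Stable hypersurfaces without leafwise intersections}
The exceptional set in Theorem B need not be empty.

\begin{ThmC}
\begin{enumerate}
\item[(i)] For $n\geq8$ there are a linear symplectic form on $T^{2n}$ and a closed connected stable hypersurface $\Sigma\subset T^{2n}$ without closed characteristics, such that for every $\epsilon>0$ some Hamiltonian diffeomorphism $\phi$ with $\|\phi\|<\epsilon$ has no leafwise intersection point.
\item[(ii)] For $n\geq7$ and every $\epsilon>0$ there are a stable hypersurface in $\R^{2n}$, which is $\epsilon$-close to the round sphere in the $C^0$-sense, and a Hamiltonian diffeomorphism $\phi$ with $\|\phi\|<\epsilon$ that has no leafwise intersection point on it.
\end{enumerate}
\end{ThmC}

In (i) we have $\wp(\Sigma)=\infty$. Taking the product with a Lagrangian subtorus of another torus gives examples in every codimension.\\[-1ex]

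\noindent\textbf{Further directions.} Two questions are not settled here. The hypersurface in (ii) depends on $\epsilon$, and we do not know whether a single stable hypersurface in $\R^{2n}$ can serve for all $\epsilon$. Nor do we decide whether the exceptional set in Theorem B is always empty when $\Sigma$ has contact type.

\subsection{History and related results}\label{history}
Moser \cite{Mo} and Banyaga \cite{Ba} found leafwise intersections for $C^1$-small diffeomorphisms, and Ziltener \cite{Z2} did so for $C^0$-small flows. Results for the Hofer norm begin with Hofer \cite{H2} and include \cite{Dr,Gi,AF,Gu,Ka}. Among these, Dragnev \cite{Dr} treats contact type submanifolds of $\R^{2n}$.

Albers--Frauenfelder \cite{AF} proved the Betti number bound for bounding restricted contact hypersurfaces. In the same setting Albers--Momin \cite{AM} proved a cup-length bound which uses only classes that extend to $M$. For $S^{2n-1}\subset\R^{2n}$ their bound is one point and ours is two. Ziltener \cite{Z1} proved a Betti number bound when the characteristic foliation is a fibration. For general stable submanifolds, what was known is the positivity of the displacement energy \cite{Bo,Gi,U}, which Theorem B(i) refines.

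Ginzburg--G\"urel \cite{GG}, building on \cite[Example 7.2]{Gi}, constructed a hypersurface in $\R^{2n}$ and Hofer-small diffeomorphisms without leafwise intersections. They showed that their hypersurface is not stable and asked about stable hypersurfaces in $\R^{2n}$. They conjectured that leafwise intersections persist whenever the characteristic foliation is totally geodesic, which for hypersurfaces means stability. Theorem C(i) refutes this in a torus. Theorem C(ii) excludes, in $\R^{2n}$, any threshold given by a capacity of the enclosed domain.

The Lagrangian $\G$ goes back to \cite{Mo}. The deformation argument below follows \cite{H1,Ch,AF,AM}. Lemma \ref{local} is a leafwise version of the reverse isoperimetric inequality of Groman--Solomon \cite{GS} and Duval \cite{Du}, and the use of auxiliary 1-forms comes from \cite{Bo,Gi}. In Section \ref{example} we take from \cite{Gi,GG} the idea of cutting a leaf by trapping it, and we use irrational flows on tori as Zehnder did \cite{Ze}. The new ingredient there is a diffeomorphism acting nontrivially on the homology of the trapping set. This makes unnecessary the mirror symmetry of the plug, which is what destroys stability in \cite{GG}.

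\section{Coisotropic submanifolds}

If a 1-form $\lambda$ on $M$ extends $\alpha$, then $\psi^\eta$-invariance of $\alpha$ gives
\begin{equation}\label{deta}
\iota^*(\pr_2^*\lambda-\pr_1^*\lambda)=d\eta .
\end{equation}
A \emph{leaf segment with vector $\zeta$} is a path $t\mapsto\psi^{t\zeta}(x)$, $t\in[0,1]$. A family of leaf segments sweeps out no symplectic area, since $R_i\in\ker\om|_\Sigma$.

\begin{Lemma}\label{examples}
In the cases of Corollary A, $F$ does not wind. In cases (i) and (ii), \eqref{N} holds.
\end{Lemma}
\begin{proof}
Choose an extension $\lambda$ of $\alpha$ with $d\lambda_i=\om$ on a tubular neighborhood $U$ of $\Sigma$. In case (iii), let it agree on $U$ with the given primitives. By \eqref{deta} it suffices to show that $\phi_F^*\lambda_i-\lambda_i$ is exact near $Y(F)$. In case (iii) a primitive is $\int_0^1(\lambda_i(X_{F_t})+F_t)\circ\phi_F^t\,dt$, computed with the given primitives of $\om$.

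Case (i) is contained in (ii). In case (ii), for $x$ near $Y(F)$, close up the path $\phi_F^t(x)$ to a contractible loop $\gamma$ by a path $c$ in $U$, and put
\[
f_i(x)=\Omega(\gamma)-\int_c\lambda_i+\int_0^1F_t(\phi_F^t(x))\,dt .
\]
The hypothesis makes $f_i$ independent of $c$. The first variation formula gives $df_i=\phi_F^*\lambda_i-\lambda_i$. Finally, a contractible loop \eqref{Bo} has $\tau_i=\int_v\alpha_i=\Omega(v)$ for all $i$, so \eqref{N} holds.
\end{proof}

Fix a compatible almost complex structure $J$, cylindrical at infinity, which preserves the symplectic bundle $\ker\alpha\subset T\Sigma$. The vectors $JR_j$ span a complement of $T\Sigma$. So there is a compactly supported map $p:M\to\R^k$ with $p|_\Sigma=0$ and $dp_i(JR_j)=\delta_{ij}$. The form
\[
\beta:=dp\circ J
\]
restricts to $\alpha$ on $\Sigma$. Fix $C_0\geq1$ with $|d\beta(w,Jw)|\leq C_0|w|^2$ for all $w\in TM$, and define
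\[
\hbar:=\inf\big\{|\Omega(v)|\;:\;v\text{ a contractible loop \eqref{Bo}},\ 0<|\tau|\leq C_0|\Omega(v)|\big\}.
\]
Then $\hbar\geq\wp(\Sigma)$. Also $\hbar>0$, because the nonzero periods $\tau$ of a locally free action on a closed manifold are bounded away from zero.

\begin{Lemma}\label{fill}
Let $\gamma_\nu$ be contractible loops, each consisting of at most two leaf segments with bounded vectors and of arcs whose total length tends to zero. Let $\tau_\nu$ be the sum of the vectors. If $|\Omega(\gamma_\nu)|\to e>0$ and $\limsup|\tau_\nu|\leq C_0e$, then $e\geq\hbar$.
\end{Lemma}
\begin{proof}
A subsequence converges uniformly, with bounded length, to a loop of leaf segments with area $\pm e$. Within its leaf this loop is homotopic to a loop \eqref{Bo} with $\tau=\lim\tau_\nu$. The homotopy does not change the area, and $\tau\neq0$ since $e\ne0$.
\end{proof}

\section{Strips with a leafwise boundary condition}

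\subsection{The moduli space}
Reparametrizing time changes none of $\phi_F$, $\|F\|$ and $Y(F)$. So we assume $F_t=0$ for $t\notin[\frac13,\frac23]$, and we write $\phi^t=\phi^t_F$, $\phi=\phi_F$.

Choose a smooth family $\varphi_R:\R\to[0,1]$, $R\geq0$, with $\varphi_0=0$, $s\varphi_R'(s)\leq0$ and support in $[-R-1,R+1]$. For $R\geq1$ we require $\varphi_R=1$ on $[-R,R]$, with transition profiles independent of $R$. We consider $u:\R\times[0,1]\to M$ and $\eta:\R\to\R^k$ solving
\begin{equation}\label{floer}
\p_su+J\big(\p_tu-\varphi_R(s)X_{F_t}(u)\big)=0,\qquad u(s,0)\in\Sigma,\qquad u(s,1)=\psi^{\eta(s)}(u(s,0)).
\end{equation}
Let $\M_R$ be the space of solutions of finite energy $E=\int\|\p_su\|^2ds$ such that, at both ends, $\eta\to0$ and $u$ tends to a point of $\Sigma$. Here $\|\cdot\|$ is the $L^2$-norm in $t$. By the maximum principle, all images lie in one compact set.

The folded map $(u(s,t/2),u(s,1-t/2))$ is a Floer strip in $M\times M$. One boundary component lies on the diagonal, and the other is lifted to the immersion $\iota$. Near $\eta=0$, $\iota$ is an embedding which meets the diagonal cleanly along $\Sigma$. Since the lift is part of the data and $\iota$ is locally an embedding, the following standard facts apply.
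\begin{itemize}
\item[(F1)] Holomorphic half-strips of small energy with boundary in compact parts of two cleanly intersecting Lagrangians converge exponentially, with uniform constants. In the corresponding weighted spaces the equation is Fredholm. Constant strips are regular, and their index is the dimension of the intersection \cite{Po,Sc}.
\item[(F2)] Solutions of the $s$-independent equation with nondegenerate ends become regular after a generic $t$-dependent change of $J$ for $t\in(\frac13,\frac23)$. For $s$-dependent equations, regularity and transversality of evaluation maps are obtained by adding a small generic Hamiltonian term with compact support in $\R\times(\frac13,\frac23)$ \cite{FHS}.
\item[(F3)] Two rigid regular solutions with a common nondegenerate end can be glued, for each large neck length, to exactly one nearby solution, which is regular \cite{Fl}.
\end{itemize}
What has to be proved is a bound on $\eta$.

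Close up the path $u(s,\cdot)$ by the leaf segment with vector $-\eta(s)$. The resulting loop $\gamma_s$ is contractible, and $\Omega(\gamma_s)=\int_{(-\infty,s]\times[0,1]}u^*\om$. The action
\[
a(s)=-\Omega(\gamma_s)-\varphi_R(s)\int_0^1F_t(u)\,dt
\]
satisfies $a'=-\|\p_su\|^2-\varphi_R'\int_0^1F_t(u)\,dt$. By asphericity, $a(\pm\infty)=0$. Hence
\begin{equation}\label{energy}
E\leq\|F\|,\qquad a(s)\in W:=\Big[-\int_0^1\max F_t\,dt,\ -\int_0^1\min F_t\,dt\Big]\quad\text{where }\varphi_R(s)=1 .
\end{equation}
For $R=0$ the energy vanishes, so $\M_0=\Sigma$.

Similarly, a solution of $\phi(x)=\psi^\eta(x)$ defines a loop $\gamma$, consisting of the trajectory of $x$ and a leaf segment. If $\gamma$ is contractible we set $\A(x,\eta)=-\Omega(\gamma)-\int_0^1F_t(\phi^t(x))\,dt$. If $\A(x,\eta)$ and $\A(x,\eta')$ are both defined, then
\begin{equation}\label{diff}
\A(x,\eta)-\A(x,\eta')=\Omega(v),\qquad v(t)=\psi^{t(\eta-\eta')}(x).
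\end{equation}

\subsection{Bounds on $\eta$}
Below, $C$ denotes constants that depend neither on $R$ nor on the solution.

\begin{Lemma}\label{local}
If a solution of \eqref{floer} has energy $e$ over $[s_0-2,s_0+2]$, then
\[
\int_{s_0-1}^{s_0+1}|\eta'|\,ds\leq C(e+\sqrt e).
\]
\end{Lemma}
\begin{proof}
By \eqref{deta}, $\eta'=\alpha(\p_su(s,1))-\alpha(\p_su(s,0))$. We estimate the second term; the first is symmetric. For $t\leq\frac13$ the map $u$ is holomorphic, so $P=p_i\circ u$ satisfies
\[
\p_tP=\beta_i(\p_su),\qquad \p_sP=-\beta_i(\p_tu),\qquad |\Delta P|=|d\beta_i(\p_su,\p_tu)|\leq C_0|\p_su|^2 .
\]
Let $\chi\geq0$ be a cut-off function with support in $(s_0-2,s_0+2)\times[0,\frac13)$, equal to $1$ near $[s_0-1,s_0+1]\times\{0\}$. Put $g_\epsilon(x)=\sqrt{x^2+\epsilon^2}$. Since $P(s,0)=0$ and $g_\epsilon'(0)=0$, integration by parts produces no boundary term:
\[
\int\chi\,g_\epsilon''(P)|\nabla P|^2=-\int g_\epsilon'(P)\big(\chi\Delta P+\nabla\chi\cdot\nabla P\big)\leq C(e+\sqrt e).
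\]
If $\p_tP(s,0)\neq0$ and $t_0>0$ is small, then
\[
\int_0^{t_0}g_\epsilon''(P)|\p_tP|^2dt\geq |g_\epsilon'(P(s,t_0))|\,\min_{[0,t_0]}|\p_tP| ,
\]
and the first factor on the right tends to $1$ as $\epsilon\to0$. Fatou's lemma therefore gives $\int_{s_0-1}^{s_0+1}|\p_tP(s,0)|\,ds\leq C(e+\sqrt e)$. Finally, $\p_tP(s,0)=\alpha_i(\p_su(s,0))$.
\end{proof}

\begin{Lemma}\label{global}
On $\M_R$ we have $\sup|\eta|\leq C(1+\sqrt R)$. If $F$ does not wind, then $\sup|\eta|\leq C$.
\end{Lemma}
\begin{proof}
Every unit interval contains an $s$ with $\|\p_su(s)\|^2\leq\|F\|$. By Lemma \ref{local}, it suffices to bound $\eta$ at such times.

\smallskip\noindent\textbf{Step 1.} Put $h(s)=\int_0^1\beta(\p_tu)\,dt-\eta(s)$. Then $h(\pm\infty)=0$, and by \eqref{deta}
\begin{equation}\label{hprime}
h'=\int_0^1d\beta(\p_su,\p_tu)\,dt,\qquad |h'|\leq C_0\|\p_su\|^2+C\varphi_R\|\p_su\| .
\end{equation}
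Thus $|h|\leq C(1+\sqrt R)$ everywhere, and $|h|\leq C$ for $|s|\geq R$. Since $|h+\eta|\leq C(1+\|\p_su\|)$, the first assertion follows. We also get $|\eta|\leq C$ for $|s|\geq R$.

\smallskip\noindent\textbf{Step 2.} Let $\mu$ be as in Definition \ref{wind}, and let $R\geq1$. For $|s|\leq R$ put
\[
v(s,t)=\Big((\phi^{t/2})^{-1}u(s,\tfrac t2),\ \phi\circ(\phi^{1-t/2})^{-1}u(s,1-\tfrac t2)\Big).
\]
Then $v(s,0)=\iota(u(s,0),\eta(s))$, and $v(s,1)$ lies on the graph of $\phi$. By \eqref{floer}, $\|\p_sv\|+\|\p_tv\|\leq C\|\p_su\|$.

Choose $f:M\to\R^k$ with $df=(\id,\phi)^*\mu$ on a neighborhood $O$ of $Y(F)$. Set $\sigma=\pr_1^*(\id,\phi)^*\mu$ and $\mu_t=\mu-t\sigma$. Then $\iota^*\mu_0=d\eta$, and $\mu_1$ vanishes on the graph of $\phi$. Hence the function
\[
\tilde h(s)=\eta(s)+\int_0^1\big(\mu_t(\p_tv)-f(\pr_1v)\big)\,dt
\]
has derivative
\[
\tilde h'=\int_0^1d\mu_t(\p_sv,\p_tv)\,dt+\int_0^1(\sigma-\pr_1^*df)(\p_sv)\,dt .
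\]

There is $\epsilon_0>0$ such that $\|\p_su(s)\|\leq\epsilon_0$ implies $\pr_1v(s,\cdot)\subset O$. Indeed, any sequence of such paths $u(s,\cdot)$ with $\|\p_su(s)\|\to0$ has a subsequence converging uniformly to the trajectory of a point $x\in\Sigma$. The paths are homotopic into $\Sigma$ and their pairs of endpoints lie in $\G$, so $x\in Y(F)$.

The second integral therefore vanishes unless $\|\p_su\|>\epsilon_0$, and in that case it is at most $C\|\p_su\|^2/\epsilon_0$. So $\int_{-R}^R|\tilde h'|\,ds\leq C$. We have $|\tilde h-\eta|\leq C(1+\|\p_su\|)$, and $\eta$ is bounded on $[-R,-R+1]$ by Step 1 and Lemma \ref{local}. The second assertion follows.
\end{proof}

\subsection{Compactness}

\begin{Prop}\label{compact}
Let $\|F\|<\hbar$, and let $(u_\nu,\eta_\nu)\in\M_{R_\nu}$ have uniformly bounded $\eta_\nu$.
\begin{enumerate}
\item[(i)] Every sequence of $s$-translates of $(u_\nu,\eta_\nu)$ has a $C^\infty_{loc}$-convergent subsequence.
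\item[(ii)] The solutions converge exponentially as $|s|-R_\nu\to\infty$, uniformly in $\nu$.
\end{enumerate}
In particular $\bigcup_{R\leq R_0}\{R\}\times\M_R$ is compact for every $R_0$.
\end{Prop}
\begin{proof}
(i) A bound on $du_\nu$ gives a bound on $\eta_\nu'$. The boundary condition on small half-disks is then an embedded piece of $\iota$ from a compact family, and elliptic bootstrapping \cite[Appendix B]{MS} applies.

Suppose that $du_\nu$ is unbounded, and rescale the folded map. Holomorphic spheres are excluded by asphericity. So we obtain holomorphic maps $u_0$ on the upper and $u_1$ on the lower half-plane, of total area $e\in(0,\|F\|]$, with $u_1(s)=\psi^{\zeta(s)}(u_0(s))$ on $\R$ for a bounded function $\zeta$.

Since the energy is finite, there are radii $r_j\to\infty$ for which the images of both semicircles have length tending to zero. The two half-disks of radius $r_j$, joined by the leaf segments over $[-r_j,r_j]$, form a disk whose area tends to $e$. Its boundary consists of two short arcs and two leaf segments. By \eqref{deta} and Stokes' theorem for $\beta$,
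\[
|\zeta(r_j)-\zeta(-r_j)|\leq C_0e+o(1).
\]
Lemma \ref{fill} gives $e\geq\hbar$, a contradiction.

(ii) We treat the positive end. For $s\geq R_\nu+1$ let $e_\nu(s)$ be the energy over $[s,\infty)$. Then $e_\nu(s)=|\Omega(\gamma_s)|$, and \eqref{hprime} gives
\begin{equation}\label{tail}
|\eta_\nu(s)|\leq C_0e_\nu(s)+C\|\p_su_\nu(s)\| .
\end{equation}
Suppose that $e_\nu(R_\nu+S_\nu)\geq\epsilon>0$ along a subsequence, with $S_\nu\to\infty$. Choose $s_\nu\in[R_\nu+1,R_\nu+S_\nu]$ with $\|\p_su_\nu(s_\nu)\|\to0$. Lemma \ref{fill}, applied to the loops $\gamma_{s_\nu}$, gives $\hbar\leq\|F\|$, a contradiction.

So $e_\nu(R_\nu+S)\to0$ uniformly as $S\to\infty$. By \eqref{tail} and Lemma \ref{local}, $\eta_\nu$ is uniformly small on these ends, and (F1) applies. The last assertion follows from (i), (ii) and Lemma \ref{global}.
\end{proof}

\begin{Prop}\label{LS}
Let $\|F\|<\hbar$. Let $\xi_1,\dots,\xi_\ell\in H^*(\Sigma;\Z/2)$, $\ell\geq0$, have nonzero product and vanish on an open set $B\subset\Sigma$. For all $R$ and $s_1,\dots,s_\ell$ there is $(u,\eta)\in\M_R$ with $u(s_j,0)\notin B$ for every $j$. In particular $\M_R\neq\emptyset$.
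\end{Prop}
\begin{proof}
Work in the component of the space of pairs $(u,\eta)$ that contains the constants. On this space the maps $\ev_s(u,\eta)=u(s,0)\in\Sigma$ are all homotopic. The equations with parameter in $[0,R]$ define a Fredholm section. Its zero set is compact, and it is transverse at the parameter $0$, where the zero set is $\Sigma$.

A small perturbation gives, within any prescribed neighborhood of $\M_R$, a closed manifold $\M'$ such that $(\M',\ev_0)$ is cobordant to $(\Sigma,\id)$. So $\ev_0|_{\M'}$ has degree one mod $2$ and is injective on cohomology. If the open sets $\ev_{s_j}^{-1}(B)$ covered $\M_R$, we could arrange that they cover $\M'$. Then $\ev_0^*(\xi_1\cdots\xi_\ell)=\prod_j\ev_{s_j}^*\xi_j$ would vanish, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}
We may assume that there are only finitely many leafwise intersection points. By Lemma \ref{global}, $\eta$ is bounded on $\bigcup_R\M_R$.

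\smallskip\noindent\textbf{Step 1.} The cup-length bound.

Let $\ell=\cl(\Sigma)$, and let $B$ be a union of disjoint balls around the leafwise intersection points. Classes of positive degree vanish on $B$. Put $s_j=-R+2jR/(\ell+1)$, and take $(u,\eta)\in\M_R$ with $u(s_j,0)\notin B$ for $1\leq j\leq\ell$. Let $R\to\infty$.

For $0\leq j\leq\ell$ choose $\sigma_j$ in the middle third of $[s_j,s_{j+1}]$ with $\|\p_su(\sigma_j)\|\to0$. Along a subsequence, $(u(\sigma_j,0),\eta(\sigma_j))$ converges to a solution $(x_j,\eta_j)$ of $\phi(x)=\psi^\eta(x)$, and $a(\sigma_j)\to c_j:=\A(x_j,\eta_j)$. By \eqref{energy}, $c_0\geq\dots\geq c_\ell$ all lie in $W$.

If $c_{j-1}=c_j$, the energy over $[\sigma_{j-1},\sigma_j]$ tends to zero. By Proposition \ref{compact}, the translates by $s_j$ then subconverge to an $s$-independent solution. So $u(s_j,0)$ subconverges to a leafwise intersection point, contrary to $u(s_j,0)\notin B$. Hence $0<c_i-c_j\leq\|F\|<\wp(\Sigma)$ for $i<j$. By \eqref{diff}, the points $x_0,\dots,x_\ell$ are distinct.

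\smallskip\noindent\textbf{Step 2.} The Betti number bound.

Enlarge $W$ slightly, keeping its length below $\wp(\Sigma)$. Let $\mathcal C$ be the set of solutions $(x,\eta)$ whose action is defined and lies in $W$. By \eqref{diff} and \eqref{N}, the map $(x,\eta)\mapsto x$ is injective on $\mathcal C$. It suffices to prove $\#\mathcal C\geq b(\Sigma)$.

For $z\in\mathcal C$ let $\M^-(z)$ be the space of solutions from $\Sigma\times\{0\}$ to $z$, with a cut-off function that only rises. Let $\M^+(z)$ be the space of solutions from $z$ to $\Sigma\times\{0\}$, with a cut-off function that only falls. Their energy is at most the length of $W$. The proofs of Lemmas \ref{local} and \ref{global} and of Proposition \ref{compact} apply to them, and they survive the small perturbations in (F2). Thus the only noncompactness is breaking at elements of $\mathcal C$, and the same is true of $\M_R$ as $R\to\infty$.

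By Thom's theorem, bases of $H_*(\Sigma;\Z/2)$ that are dual under the intersection pairing are represented by maps of closed manifolds $A_i,A_j'\to\Sigma$, $1\leq i,j\leq b(\Sigma)$. We take these maps in general position and make all data generic. Let $n^-_{iz}$ count, mod $2$, the rigid elements of $\M^-(z)$ with negative limit on $A_i$. Let $n^+_{zj}$ count the rigid elements of $\M^+(z)$ with positive limit on $A_j'$. These sets are finite, since breaking would produce a regular solution of negative index.

Now count the rigid elements of $\M_R$ with negative limit on $A_i$ and positive limit on $A_j'$. The compact cobordism to $R=0$ shows that the count is $A_i\cdot A_j'=\delta_{ij}$. As $R\to\infty$, such elements break into a rigid element of some $\M^-(z)$ and a rigid element of $\M^+(z)$. There are no intermediate trajectories, because each would have index at least one. By (F3),
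\[
\delta_{ij}=\sum_{z\in\mathcal C}n^-_{iz}\,n^+_{zj}.
\]
Comparing ranks gives $b(\Sigma)\leq\#\mathcal C$. \qed

\smallskip
Corollary A follows from Theorem A and Lemma \ref{examples}.

\section{On generic perturbations}

\begin{Lemma}\label{closing}
Let $(x,\phi_F(x))\in\overline\G$, and let $O$ be a neighborhood of $x$ in $M$. There are Hamiltonians $F'$ arbitrarily close to $F$ such that $\phi_{F'}=\phi_F$ outside $O$ and $\phi_{F'}$ has a nondegenerate solution $(x',\eta')$ with $x'\in O$.
\end{Lemma}
\begin{proof}
Take $\iota(x',\eta')=(x',y')$ close to $(x,\phi_F(x))$. In a Darboux chart around $\phi_F(x)$, choose an affine symplectic map close to the identity which sends $\phi_F(x')$ to $y'$. The Lagrangian subspaces transverse to a given one are dense. So its linear part can be chosen such that the graph of the composition with $\phi_F$ is transverse to $\iota$ at $(x',\eta')$. Cut off a generating Hamiltonian of the affine map by a fixed function supported in $\phi_F(O)$, and compose the flows.
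\end{proof}

\noindent\textbf{Proof of Theorem B.}
Let $m(F)$ be the number of points $x$ that occur in a nondegenerate solution $(x,\eta)$. The sets $\{m\geq d\}$ are open by the implicit function theorem.

For (i), Proposition \ref{LS} gives an element of $\M_R$ for every $R$. By \eqref{energy}, there is $s\in[-R,R]$ with $\|\p_su(s)\|^2\leq\|F\|/2R$. As in Step 2 of Lemma \ref{global}, the points $u(s,0)$ accumulate at a point of $Y(F)$ as $R\to\infty$. Lemma \ref{closing} then shows that $\{m\geq1\}$ is dense in $\{\|F\|<\hbar\}$.

For (ii), let $d=\cl(\Sigma)+1$, or $d=b(\Sigma)$ if \eqref{N} holds. Suppose that $m<d$ on a nonempty open subset of $\{\|F\|<\wp(\Sigma)\}$, and choose $F$ in this subset with $m=m(F)$ maximal. Let $(x_j,\eta_j)$, $1\leq j\leq m$, be nondegenerate solutions with distinct $x_j$. For $F'$ near $F$ they continue to nondegenerate solutions $(x_j(F'),\eta_j(F'))$. By maximality and Lemma \ref{closing},
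\begin{equation}\label{only}
\{x:(x,\phi_{F'}(x))\in\overline\G\}=\{x_1(F'),\dots,x_m(F')\}\qquad\text{for all $F'$ near }F.
\end{equation}

Let $L_j$ be the embedded image under $\iota$ of a small neighborhood of $(x_j,\eta_j)$. Any pair $(x',y')$ close to $(x_j,\phi_F(x_j))$ lies on the graph of $\phi_{F'}$ for some $F'$ near $F$. If the pair belongs to $\G$, then \eqref{only} gives $x'=x_j(F')$, so the pair belongs to $L_j$. Thus $\G$ coincides with $L_j$ near $(x_j,\phi_F(x_j))$. In particular $\phi_F$ is nondegenerate.

By \eqref{deta}, the form $\mu_0=\pr_2^*\beta-\pr_1^*\beta$ agrees on $L_j$ with $dg_j$, for some function $g_j$ defined near $(x_j,\phi_F(x_j))$. Let $\chi_j$ be a cut-off function with small support, equal to $1$ near this point, and put
\[
\mu=\mu_0+\sum_j\chi_j\,(dg_j-\mu_0).
\]
Then $\iota^*\mu=d\eta$, and $(\id,\phi_F)^*\mu$ is exact near $\{x_1,\dots,x_m\}\supset Y(F)$. So $F$ does not wind. Theorem A and \eqref{only} now give $m\geq d$, a contradiction. \qed

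\section{On stable hypersurfaces without leafwise intersections}\label{example}

This section is independent of the previous ones. We first construct Hofer-small diffeomorphisms whose fixed points lie on invariant tori, on which they act with order six. We then trap the characteristics over these tori.

\subsection{An invariant torus through a fixed point}

\begin{Lemma}\label{torus}
There are an orthogonal map $g$ of $V=\R^5$ with eigenvalues $e^{2\pi ij/6}$, $1\leq j\leq5$, and an invariant embedded $2$-torus $Z\subset V$ through $0$, with the following property. In a tubular neighborhood of $Z$, identified with a neighborhood of $T^2\times\{0\}$ in $T^2\times\R^3$, we have $g=A\times g_0$. Here $A\in SL_2(\Z)$ and $g_0\in O(3)$, and neither has eigenvalue $1$.
\end{Lemma}
\begin{proof}
The real linear map $\tilde g(z_1,z_2,z_3)=(\bar z_2,\bar z_3,\bar z_1)$ of $\C^3$ has each sixth root of unity as a simple eigenvalue, and it fixes $\mathbf 1=(1,1,1)$. Let $g$ be the induced map on $V=\C^3/\R\mathbf 1$. The torus
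\[
T=\{|z_1|=|z_2|=|z_3|=1,\ z_1z_2z_3=1\}
\]
contains $\mathbf 1$. On it, $\tilde g$ acts by an automorphism $A$ with eigenvalues $e^{\pm2\pi i/6}$. If $z,z'\in T$ differ by a nonzero real multiple of $\mathbf 1$, then $z_j'=-\bar z_j$ for all $j$, which gives $z_1'z_2'z_3'=-1$. So $T\to V$ is injective. Let $Z$ be its image.

The coordinates $z_j=(1+r_j)e^{i(\vartheta_j+\vartheta)}$, $\sum\vartheta_j=0$, identify the normal bundle of $T$ in $\C^3$ with $T\times\R^4$. On $(r_1,r_2,r_3;\vartheta)$, the map $\tilde g$ permutes the $r_j$ cyclically and reverses $\vartheta$. The constant vector field $\mathbf 1$ has the invariant normal component
\[
n_1=\big(\cos\vartheta_1,\cos\vartheta_2,\cos\vartheta_3;-\tfrac13\textstyle\sum\sin\vartheta_j\big).
\]
This is never a nonpositive multiple of $n_0=(1,1,1;0)$. Otherwise the three sines would have equal modulus and sum zero. They would then vanish, forcing $z=(-1,-1,-1)\notin T$.

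Hence $T\to V$ is an embedding, with normal bundle $(T\times\R^4)/\R n_1$. The shortest rotation taking the direction of $n_1$ to that of $n_0$ identifies this bundle equivariantly with $T\times(\R^4/\R n_0)$. The eigenvalues on $\R^4/\R n_0$ are $e^{\pm2\pi i/3}$ and $-1$. The equivariant tubular neighborhood theorem finishes the proof.
\end{proof}

\begin{Prop}\label{model}
Let $N$ be a closed symplectic manifold of dimension $2m\geq12$. There are finitely many $2$-tori $Z_c$, lying in disjoint Darboux balls $B_c$, and symplectic coordinates $(\theta,I,w)\in T^*T^2\times\R^{2m-4}$ near each $Z_c=\{I=0,\,w=0\}$, with the following property. For every $\epsilon>0$ there is a Hamiltonian $\bar H$ on $N$ with $|\bar H|<\epsilon$ whose time-one map $\bar\phi$ satisfies:
\begin{enumerate}
\item[(i)] all fixed points of $\bar\phi$ lie in $\bigcup_cZ_c$;
\item[(ii)] near $Z_c$, the map $\bar\phi$ is linear in the Darboux coordinates of $B_c$, and
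\[
\bar\phi(\theta,I,w)=(A\theta,A^{-T}I,\Lambda w)
\]
for a linear map $\Lambda$ without eigenvalue $1$.
\end{enumerate}
\end{Prop}
\begin{proof}
\textbf{Step 1.} The data that do not depend on $\epsilon$.

The cotangent lift $\Theta$ of $g$ is a unitary map of $T^*V=V\otimes\C$. Choose unitary coordinates $z_1,\dots,z_5$ which diagonalize it, and put $\rho_j=\pi|z_j|^2$. The flow of $\rho_j$ has period one.

Choose a Morse function $f$ on $N$ which, on a Darboux ball $B_c\subset T^*V\times\C^{m-5}$ around each critical point $c$, has the form
\[
f=f(c)+\sum_{j=1}^5\epsilon_j\rho_j+q(z'),\qquad\epsilon_j=\pm1,
\]
with $q$ a nondegenerate quadratic form on $\C^{m-5}$. Every Morse index occurs among these models, because $m\geq6$. So, by the Morse lemma, it suffices to compose any Morse function with a diffeomorphism supported near its critical points.

Let $D_c\subset B_c$ be a closed round disk in $V\times\{0\}$ centered at $c$. Let $Z_c\subset D_c$ be a rescaled copy of $Z$, so that $c\in Z_c$. The coordinates $(\theta,I,w)$ are the cotangent lift of the tubular coordinates, with $w\in T^*\R^3\times\C^{m-5}$.

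\smallskip\noindent\textbf{Step 2.} A small Hamiltonian with prescribed linearizations.

Choose $\nu_j\in\{\frac16,\dots,\frac56\}$ such that $\Theta$ is the time-one map of $\sum\epsilon_j\nu_j\rho_j$. Let $\kappa\in(0,\frac16)$ and $\delta>0$ be small. Take a logarithmic cut-off function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$, with support in $[0,\delta]$ and $|x\chi'(x)|\leq\kappa/2$. Set
\[
H=\kappa f+\sum_c\chi(\pi|z|^2)\,\ell_c,\qquad \ell_c=\sum_{j=1}^5\epsilon_j(\nu_j-\kappa)\rho_j,
\]
where $z=(z_1,\dots,z_5,z')$. Then $|\ell_c|\leq\pi|z|^2$, so $|H|<\epsilon$ for small $\kappa$ and $\delta$.

In $B_c$ the $\rho_j$ are first integrals, and $|z|^2$ Poisson-commutes with $H-\kappa q$. So a trajectory of duration one which meets the support of $\chi$ stays in $B_c$. Along it,
\[
\epsilon_j\frac{\p H}{\p\rho_j}=\kappa+\chi\,(\nu_j-\kappa)+\epsilon_j\chi'\ell_c\in\Big[\frac\kappa2,\frac56+\frac\kappa2\Big]\subset(0,1).
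\]
It can therefore close up only if $z_1=\dots=z_5=0$, and there $X_H=\kappa X_f$. Thus every 1-periodic orbit of $H$ is an orbit of $\kappa f$, and is constant for small $\kappa$. So the fixed points of $\phi_H$ are the points $c$. Near $c$ we have $\phi_H=\Theta\times\phi_{\kappa q}$, and $\phi_{\kappa q}$ has no eigenvalue $1$.

\smallskip\noindent\textbf{Step 3.} Stretching the linear region over $D_c$.

Write $(Q,P)\in T^*V$. Let $S$ be the time-$T$ map of a Hamiltonian supported in $\bigcup_cB_c$ and equal to $\langle Q,P\rangle$ near each $D_c$. Near $D_c$ we have
\[
S^{-1}(Q,P,z')=(e^{-T}Q,e^TP,z').
\]
This linear map commutes with $\Theta\times\phi_{\kappa q}$, and for large $T$ it sends $D_c$ into the region where $\phi_H$ is linear. So $\bar\phi=S\phi_HS^{-1}$, which is generated by $\bar H=H\circ S^{-1}$, equals $\Theta\times\phi_{\kappa q}$ near $D_c$. Its fixed points are the points $S(c)=c$. This proves (i), and (ii) with $\Lambda=T^*g_0\times\phi_{\kappa q}$.
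\end{proof}

\subsection{Proof of Theorem C}
Put $\varsigma=|I|^2+|w|^2$ near each $Z_c$. Let $\varrho:N\to[0,1]$ be a smooth function of $\varsigma$, supported in a small neighborhood of $\bigcup_cZ_c$, with $\varrho^{-1}(1)=\bigcup_cZ_c$.

\smallskip\noindent\textbf{Step 1.} The hypersurface in (i).

Take $N=T^{2n-4}$ with the standard form, and let
\[
\widehat M=N\times\R\times(\R/\Z)\times T^2\ni(y,t,p,u),\qquad \om=\om_N+dt\wedge dp+du_1\wedge du_2 .
\]
Let $M$ be the quotient by $(y,t,p,u)\mapsto(y,t+1,p,u+u_0)$, where $u_0\in T^2$ has infinite order. This is a $2n$-torus with a linear symplectic form. For $|p|<\frac12$ define
\begin{equation}\label{K}
K=p^3+\big(1-\varrho(y)\cos^2\pi t\big)\,p+\varrho(y)\big(I_1+\sqrt2\,I_2\big),\qquad\Sigma=K^{-1}(0).
\end{equation}
Since $K$ is strictly increasing in $p$, the set $\Sigma$ is the graph of a continuous function $p(y,t)$. This function is small because $\varrho$ has small support.

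We have $\p_pK\geq0$, with equality only on the set
\[
\Sigma_0=\big\{y\in\textstyle\bigcup_cZ_c,\ t\in\Z,\ p=0\big\}.
\]
There $\p_{I_1}K=1$. So $\Sigma$ is a smooth closed connected hypersurface, and its characteristics are the trajectories of $X_K$. Along them $\dot t=\p_pK\geq0$ and $u$ is constant. Near $Z_c$ the functions $I$ and $|w|^2$ are first integrals, and off the support of $\varrho$ the point $y$ is constant.

Let $\tilde\varrho$ be a function on $N$, supported in the coordinate neighborhoods and equal to $1$ near the support of $\varrho$. For small $\kappa>0$ put
\[
\alpha=dt+\kappa\,\tilde\varrho\,d\theta_1 .
\]
Then $\alpha(X_K)=\p_pK+\kappa\tilde\varrho\,\p_{I_1}K$ is positive on $\Sigma$, by compactness. The form $d\alpha=\kappa\,d\tilde\varrho\wedge d\theta_1$ is supported where $X_K$ is a multiple of $\p_t$, so $i_{X_K}d\alpha=0$. Hence $\Sigma$ is stable.

Since $u$ is constant along characteristics and $u_0$ has infinite order, a closed characteristic lifts to a closed one in $\widehat M$. Then $t$ is constant on it, so it lies in $\Sigma_0$. On $\Sigma_0$ we have $X_K=\p_{\theta_1}+\sqrt2\,\p_{\theta_2}$, which has no closed orbits. So there are no closed characteristics.

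\smallskip\noindent\textbf{Step 2.} The diffeomorphisms in (i).

Given $\epsilon$, take $\bar\phi$ from Proposition \ref{model}. Choose $r>0$ so small that the formula in Proposition \ref{model}(ii) holds on $\bar\phi^{-1}(O)$, where $O=\bigcup_c\{\varsigma<r\}$. Let $\varrho_1:N\to[0,1]$ be a function of $\varsigma$ with support in $O$, equal to $1$ near $\bigcup_cZ_c$. Choose $\chi:\R/\Z\to\R$ with $\chi(0)=0$, $\chi'(0)=1$ and $|\chi|<\epsilon$. Let $\sigma$ be the time-one map of $\varrho_1(y)\chi(p)$, and set
\[
\phi=\sigma\circ(\bar\phi\times\id).
\]
Both Hamiltonians descend to $M$, and $\|\phi\|\leq4\epsilon$. The map $\sigma$ preserves $I$, $p$ and $u$. On $\{p=0\}$ it is the shift $t\mapsto t+\varrho_1(y)$.

Suppose that $x=(y,t,p,u)$ is a leafwise intersection point. In $\widehat M$, both $\phi$ and the characteristic flow preserve $u$. Since $u_0$ has infinite order, $x$ and $\phi(x)$ lie on the same characteristic in $\widehat M$.

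\smallskip\noindent\underline{Case 1}. $\bar\phi(y)\notin O$.

Then $\phi(x)=(\bar\phi(y),t,p,u)$ has the same $t$-coordinate as $x$. Since $\dot t\geq0$, either $\phi(x)=x$ or the arc from $x$ to $\phi(x)$ lies in $\Sigma_0$. In both cases $\bar\phi(y)\in\bigcup_cZ_c\subset O$, a contradiction.

\smallskip\noindent\underline{Case 2}. $\bar\phi(y)\in O$.

Write $y=(\theta,I,w)$. Conservation of $I$ gives $A^{-T}I=I$, so $I=0$. Then \eqref{K} forces $p=0$ along the whole characteristic. On $\{I=0,\,p=0\}$ we have $\p_wK=0$, so $w$ is constant along the characteristic. As $\sigma$ does not move the $N$-coordinate when $p=0$, we get $\Lambda w=w$. Thus $w=0$ and $y\in Z_c$.

Consequently $\phi$ increases the $t$-coordinate of $x$ by exactly $1$. But along this characteristic $\dot t=\sin^2\pi t$, and no solution of this equation passes from $t$ to $t+1$. This contradiction proves (i).

\smallskip\noindent\textbf{Step 3.} Proof of (ii).

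On $\C^n$ put $p=\pi|z|^2-1$, and let $N=\C P^{n-1}$ be the quotient of the sphere $\{p=0\}$. Over $B_c$, the standard Liouville form can be written as $(1+p)(\lambda_c-dt)$. Here $t\in\R/\Z$ is a coordinate along the Hopf circles, and $\lambda_c$ is the radial primitive on $B_c$. Multiply the Darboux coordinates of $B_c$ by $\sqrt{1+p}$ and call the result $y$. The Liouville form becomes $\lambda_c-(1+p)\,dt$, so $\om=\om_N+dt\wedge dp$.

Let $\phi$ be generated by $(1+p)\bar H$, cut off by a function of $p$ away from the sphere. Near the sphere, $\phi$ preserves $p$ and the Liouville form, commutes with the Hopf action and covers $\bar\phi$. Linear symplectic maps preserve $\lambda_c$ and commute with scaling. Hence, near $Z_c\times S^1\times\{0\}$,
\begin{equation}\label{lift}
\phi(y,t,p)=(\bar\phi(y),t+t_c,p)
\end{equation}
with a constant $t_c$. After composing with the flow of a small function of $p$, linear near $0$, we may assume that $t_c\notin\Z$ for all $c$. The norm of $\phi$ can be made arbitrarily small.

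Now modify the sphere near the sets $Z_c\times S^1$ by \eqref{K}, with $\cos^2\pi t$ replaced by $1$. Choose the support of $\varrho$ so small that the new hypersurface $\Sigma$ is $\epsilon$-close to the sphere and \eqref{lift} holds near the modified part. As in Step 1, $\Sigma$ is smooth and stable. For the stabilizing form, replace $dt$ by the pullback of a connection form of the Hopf bundle which equals $dt$ over a neighborhood of each $Z_c$.

Outside the modified part, the leaves are Hopf circles over points that $\bar\phi$ does not fix. At a leafwise intersection point in the modified part, the argument of Case 2 gives $I=0$, $p=0$ and $w=0$. Then $t$ is constant along the leaf, contrary to $t_c\notin\Z$. \qed

\begin{thebibliography}{FHS}
\bibitem[AF]{AF} P.~Albers, U.~Frauenfelder, \emph{Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. 2 (2010), 77--98.
\bibitem[AM]{AM} P.~Albers, A.~Momin, \emph{Cup-length estimates for leaf-wise intersections}, arXiv:1002.3283.
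\bibitem[Ba]{Ba} A.~Banyaga, \emph{On fixed points of symplectic maps}, Invent. Math. 56 (1980), 215--229.
\bibitem[Bo]{Bo} P.~Bolle, \emph{A contact condition for $p$-codimensional submanifolds of a symplectic vector space}, Math. Z. 227 (1998), 211--230.
\bibitem[Ch]{Ch} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.
\bibitem[Dr]{Dr} D.~Dragnev, \emph{Symplectic rigidity, symplectic fixed points, and global perturbations of Hamiltonian systems}, Comm. Pure Appl. Math. 61 (2008), 346--370.
\bibitem[Du]{Du} J.~Duval, \emph{On a result by Y.~Groman and J.~P.~Solomon}, arXiv:1502.04929.
\bibitem[Fl]{Fl} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.
\bibitem[FHS]{FHS} A.~Floer, H.~Hofer, D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.
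\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Coisotropic intersections}, Duke Math. J. 140 (2007), 111--163.
\bibitem[GG]{GG} V.~Ginzburg, B.~G\"urel, \emph{Fragility and persistence of leafwise intersections}, arXiv:1409.7746.
\bibitem[GS]{GS} Y.~Groman, J.~Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, arXiv:1210.4001.
\bibitem[Gu]{Gu} B.~G\"urel, \emph{Leafwise coisotropic intersections}, arXiv:0905.4139.
\bibitem[H1]{H1} H.~Hofer, \emph{Lusternik--Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.
\bibitem[H2]{H2} H.~Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.
\bibitem[Ka]{Ka} J.~Kang, \emph{Generalized Rabinowitz Floer homology and coisotropic intersections}, arXiv:1003.1009.
\bibitem[MS]{MS} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.
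\bibitem[Mo]{Mo} J.~Moser, \emph{A fixed point theorem in symplectic geometry}, Acta Math. 141 (1978), 17--34.
\bibitem[Po]{Po} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 119--181.
\bibitem[Sc]{Sc} F.~Schm\"aschke, \emph{Floer homology of Lagrangians in clean intersection}, arXiv:1606.05327.
\bibitem[U]{U} M.~Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, arXiv:0903.0903.
\bibitem[Ze]{Ze} E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, in: Periodic solutions of Hamiltonian systems and related topics, Reidel, 1987, 267--279.
\bibitem[Z1]{Z1} F.~Ziltener, \emph{Coisotropic submanifolds, leafwise fixed points, and presymplectic embeddings}, arXiv:0811.3715.
\bibitem[Z2]{Z2} F.~Ziltener, \emph{Leafwise fixed points for $C^0$-small Hamiltonian flows}, arXiv:1408.4578.
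\end{thebibliography}
\end{document}
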